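\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{A locally compact group of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier proved that a non-discrete, totally disconnected, compactly generated locally compact group can have intermediate growth while its only compact normal subgroup is trivial. We give a short proof that assumes no earlier result on growth. The main estimate bounds a growth series in terms of its own square.

We also deduce a counterexample to Trofimov's conjecture that is transitive on arcs.
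\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compactly generated locally compact (CGLC) group, $\mu$ a left Haar measure, and $\Omega$ a compact symmetric generating neighborhood of $1$. The growth of $G$ is {\bf subexponential} if $\mu(\Omega^n)^{1/n}\to 1$, and {\bf intermediate} if moreover $\mu(\Omega^n)$ has no polynomial upper bound. The choice of $\Omega$ is irrelevant, since any such set lies in a power of any other. One calls $G$ {\bf compact-by-discrete} if some compact open subgroup is normal.

Totally disconnected CGLC groups of polynomial growth are compact-by-discrete, by work of Trofimov \cite{Tr} and Losert \cite{Lo}. A conjecture of Trofimov, recalled in \S\ref{trof}, would have extended this to subexponential growth. Cornulier refuted it with the following result \cite[Theorems 1.2 and 5.1]{Co}, which we state in the stronger form given by his proof.

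\begin{thm}[Cornulier]\label{main}
Some non-discrete, totally disconnected CGLC group has intermediate growth and has no compact normal subgroup other than $\{1\}$. Such a group is not compact-by-discrete.
\end{thm}

The proof in \cite{Co} uses semirestricted wreath products, a criterion for cocompact embeddings between them, and the computation of their polycompact radical. These reduce the theorem to a result of Bartholdi and Erschler \cite{BE1}: a certain permutational wreath product $W$ of a finite group with Grigorchuk's group $\Gamma$ has intermediate growth. That result is assembled from three estimates, on the growth of $\Gamma$, on the size of inverted orbits, and on their number. Later versions replace the third estimate with the linear growth of a Schreier graph \cite[\S 5]{BE3}, or count labeled trees attached to words \cite{Br}.

In this note we prove Theorem \ref{main}, growth estimates included, directly from the definitions. The group is the smallest of Cornulier's examples. The argument is shortened in three places.

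\begin{itemize}[leftmargin=*]
\item The group is written as an ordinary semidirect product, with the product topology. A single conjugation formula gives continuity, compact generation, the lower bound on growth, and the absence of compact normal subgroups.

\item The generators of the finite lamp group get weight zero. One count, with weights $0,1,2,3$, then handles $\Gamma$ and the lamps together. Inverted orbits disappear, and the growth of $\Gamma$ is not estimated separately.

\item The count is summed over the group. This gives $P(5s/6)\le 25P(s)^2$ for the growth series $P$. Repeated squaring then replaces the inductions with concave majorants used in \cite{BE1,Br}, or an appeal to the growth theorem of \cite{MP}.
\end{itemize}

Several ideas are borrowed. The recursion defining $\Gamma$, and the strategy of splitting an element into pieces of smaller total length, are Grigorchuk's \cite{Gr}. Weights were introduced by Bartholdi \cite{Ba1}, whose argument is the model for Lemma \ref{split}; that integer weights suffice for $\Gamma$ is folklore. The recursion for $W$ and our generating set appear in \cite[\S\S 2--3]{Br}. The closest earlier statement is the second main theorem of \cite{BE2}, which includes the fact that $W$ is sum-contracting; Lemma \ref{split} is an explicit form of this fact. Other inequalities between growth series were used to prove subexponential growth in \cite{Ba2}.

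Cornulier left open whether his counterexample can be realized with a transitive local action \cite[Remark 5.8]{Co}. Our description shows that it can.

\begin{cor}[See Corollary \ref{arc}]
Trofimov's conjecture fails for an arc-transitive action on a connected $12$-regular graph.
\end{cor}

\medskip

\noindent{\bf Outline.}
\begin{itemize}
\item In \S\ref{group} we define the group and determine its compact normal subgroups.
\item In \S\ref{growth} we estimate its growth, which completes the proof of Theorem \ref{main}.
\item In \S\ref{trof} we construct the graph.
\end{itemize}

\section{A locally compact group of permutations}\label{group}

\subsection{The construction}

Write $\nu(x)$ for the $2$-adic valuation of a nonzero integer $x$. Define permutations of $\Z$ by $a(x)=1-x$, $b_0(x)=x$, and, for $i=1,2,3$,
\[
b_i(x)=\begin{cases} x&\text{if $x=0$ or $\nu(x)\equiv i-1 \pmod 3$,}\\ -x&\text{otherwise.}\end{cases}
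\]
Each pair $\{x,-x\}$ with $x\neq 0$ is swapped by exactly two of $b_1,b_2,b_3$. Hence $B=\{b_0,b_1,b_2,b_3\}$ is a Klein four-group. Set $\Gamma=\langle a,B\rangle$. In the enumeration
\[
(x_0,x_1,x_2,\dots)=(0,1,-1,2,-2,\dots)
\]
of $\Z$, each term is sent to the next by an element of $B\cup\{a\}$. In particular, $\Gamma$ is transitive on $\Z$.

\begin{defn}
Let $G$ be the group of all permutations of $Y=\Z\times\F_3$ of the form
\begin{equation}\label{form}
g(x,z)=\big(\gamma(x),\,\varepsilon(x)z+u(x)\big),
\end{equation}
where $\gamma\in\Gamma$, the function $\varepsilon:\Z\to\{\pm1\}$ is arbitrary, and $u:\Z\to\F_3$ has finite support.
\end{defn}

The data $\gamma,\varepsilon,u$ are determined by $g$. Allowing only one of them to be nontrivial, we get subgroups $\Gamma$, $K=\{\pm1\}^{\Z}$ and $V=\F_3^{(\Z)}$ of $G$. Let $t_x\in V$ add $1$ on the fiber $\{x\}\times\F_3$ and fix all other points. These elements generate $V$, and for $g$ as in \eqref{form} we have
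\begin{equation}\label{conj}
g\,t_x\,g^{-1}=t_{\gamma(x)}^{\,\varepsilon(x)}.
\end{equation}
Also $\Gamma$ normalizes $K$, permuting its coordinates. Thus
\[G=V\rtimes(K\rtimes\Gamma).\]

Give $G$ the product topology, where $V$ and $\Gamma$ are discrete and $K$ has its usual compact topology. Then $K\rtimes\Gamma$ is a topological group. It acts continuously on $V$, because by \eqref{conj} each $t_x$ has an open stabilizer. So $G$ is a topological group, in which the infinite profinite group $K$ is open. In particular, $G$ is locally compact, totally disconnected and non-discrete. Let $\mu$ be its left Haar measure with $\mu(K)=1$.

\subsection{Generators}

Since $B$ fixes $0$, it commutes with $t=t_0$. Set
\[
C=B\times\langle t\rangle,\qquad S=C\cup\{a\},\qquad W=V\rtimes\Gamma.
\]
Thus $C$ is a group of order $12$, and $S$ is symmetric and contains $1$. Some element of $\Gamma\cap S^j$ maps $0$ to $x_j$. Conjugating $\langle t\rangle$ by this element gives
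\begin{equation}\label{lamps}
\langle t_{x_j}\rangle\subset S^{2j+1}\qquad(j\ge0).
\end{equation}
Therefore $S$ generates $W$.

\begin{lem}\label{haar}
The compact open set $\Omega=SK$ is symmetric and generates $G$, and $\mu(\Omega^n)=\#S^n$ for all $n\ge1$.
\end{lem}
\begin{proof}
The group $K$ normalizes $\langle t\rangle$ and is normalized by $\Gamma$. So $KC=CK$ and $Ka=aK$, whence $KS=SK$. It follows that $\Omega^{-1}=\Omega$ and $\Omega^n=S^nK$. Since $W$ meets each coset $gK$ exactly once, the lemma follows.
\end{proof}

\subsection{Compact normal subgroups}

\begin{prop}\label{normal}
Every compact normal subgroup $N$ of $G$ is trivial.
\end{prop}
\begin{proof}
As $V$ is closed and discrete, $N\cap V$ is finite. The union of the supports of its elements is a finite $\Gamma$-invariant subset of $\Z$, so is empty. Thus $N\cap V=\{1\}$. Both subgroups being normal, every $g\in N$ commutes with every $t_x$. By \eqref{conj}, this forces $\gamma=1$ and $\varepsilon=1$. Hence $g\in N\cap V=\{1\}$.
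\end{proof}

\section{Intermediate growth}\label{growth}

\begin{thm}\label{bounds}
Set $\alpha=\log 2/\log(12/5)<1$. There is a constant $M$ such that
\[
3^{\lfloor\sqrt n\rfloor}\le\#S^n\le\exp(Mn^\alpha)\qquad\text{for all }n\ge1.
\]
\end{thm}

Together with Lemma \ref{haar} and Proposition \ref{normal}, this proves Theorem \ref{main}. The upper bound requires one lemma.

\subsection{Splitting an element in two}

Assign weights to the elements of $S$ by
\[w(a)=3,\qquad w(b_it^j)=i\quad(0\le i\le 3).\]
For $g\in W$, let $|g|$ be the least total weight of a word in $S$ representing $g$. Then $|gh|\le|g|+|h|$, and $|g|\le 3n$ for $g\in S^n$.

For $c,c'\in C$ we have $w(cc')\le w(c)+w(c')$. Indeed, this is clear if the two weights are equal or one of them is zero, and otherwise their sum is at least $3$. So in a word of least weight we can multiply out adjacent letters from $C$, and insert the letter $1\in C$ where needed. This gives an expression
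\begin{equation}\label{word}
g=c_0\,a\,c_1\cdots a\,c_m,\qquad c_k\in C,\qquad |g|=3m+\sum_{k=0}^m w(c_k).
\end{equation}
In particular, $3m\le|g|\le 6m+3$.

The set $Y$ is the disjoint union of two copies of itself, embedded by
\[(x,z)\mapsto(2x,z)\qquad\text{and}\qquad(x,z)\mapsto(1-2x,z).\]
For permutations $p,q$ of $Y$, denote by $(p,q)$ the permutation acting as $p$ on the first copy and as $q$ on the second. Such pairs multiply coordinatewise. Since $a$ exchanges the two embeddings, we have $a(p,q)=(q,p)a$.

\begin{lem}\label{split}
Every $g\in W$ equals $(g_0,g_1)$ or $(g_0,g_1)a$ for some $g_0,g_1\in W$ with
\[|g_0|+|g_1|\le\tfrac56|g|+\tfrac52.\]
\end{lem}
\begin{proof}
Doubling raises the valuation by $1$. On the second copy the valuation is $0$, and the change of sign acts as $a$, because $-(1-2x)=1-2a(x)$. Hence
\begin{equation}\label{rec}
t=(t,1),\qquad b_1=(b_3,1),\qquad b_2=(b_1,a),\qquad b_3=(b_2,a).
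\end{equation}
So each $c\in C$ is a pair $(p,q)$ of elements of $S$. According as $w(c)$ is $0,1,2,3$, the sum $w(p)+w(q)$ is $0,3,4,5$. In all cases it is at most $w(c)+2$.

In \eqref{word}, write $c_k=(p_k,q_k)$ and move the letters $a$ to the right. We obtain $g=(g_0,g_1)a^m$, where $g_0=p_0q_1p_2\cdots$ and $g_1=q_0p_1q_2\cdots$. Thus
\[
|g_0|+|g_1|\le\sum_{k=0}^m\big(w(c_k)+2\big)=|g|-m+2.
\]
Since $a^2=1$ and $m\ge(|g|-3)/6$, we are done.
\end{proof}

\subsection{The growth series}

\begin{proof}[Proof of Theorem \ref{bounds}]
The group $\langle t_{x_0}\rangle\times\dots\times\langle t_{x_{r-1}}\rangle$ has $3^r$ elements. By \eqref{lamps} it lies in $S^{r^2}$, since $1+3+\dots+(2r-1)=r^2$. This is the lower bound.

For the upper bound, consider for $s>0$ the possibly infinite sum
\[P(s)=\sum_{g\in W}e^{-s|g|}.\]
By \eqref{word}, $P(1)\le\sum_{m\ge0}12^{m+1}e^{-3m}$, which is finite because $12<e^3$. In Lemma \ref{split}, at most two elements $g$ share the same pair $(g_0,g_1)$. So for $0<s\le1$,
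\[
P(5s/6)\le e^{5s/2}\sum_{g\in W}e^{-s|g_0|}e^{-s|g_1|}\le 2e^{5/2}P(s)^2\le 25P(s)^2.
\]
In other words, $25P(5s/6)\le(25P(s))^2$. Setting $D=\log(25P(1))$, we deduce by induction that $25P((5/6)^k)\le\exp(2^kD)$ for all $k\ge0$.

Each element of $S^n$ contributes at least $e^{-3ns}$ to $P(s)$. Therefore
\[
\log\#S^n\le 3n(5/6)^k+2^kD\qquad\text{for all }k\ge0.
\]
Choose the least $k\ge 0$ with $(12/5)^k\ge n$. Then $n(5/6)^k\le2^k\le2n^\alpha$, and the upper bound holds with $M=2(3+D)$.
\end{proof}

\begin{rem}
a) Here is the dictionary with earlier work, which the proofs do not use. The relations \eqref{rec} identify $a,b_3,b_2,b_1$ with Grigorchuk's generators $a,b,c,d$, and $\Z$ with the orbit of the ray fixed by $b,c,d$. Describing $\Gamma$ by cutting a reflection into pieces is an instance of Nekrashevych's fragmentation of dihedral groups \cite{Ne}. As the affine group of $\F_3$ is $\mathfrak{S}_3$, the group $G$ is $\mathfrak{S}_3\wr^{\mathfrak{S}_2}_{\Z}\Gamma$ in the notation of \cite{Co}.

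b) Our exponent is $\alpha\approx0.792$. Let $\eta$ be the real root of $X^3+X^2+X-2$. Give $a,b_1,b_2,b_3$ the weights $1-\eta^3$, $1-\eta$, $1-\eta^2$, $\eta^3$ of \cite{Ba1}, still ignoring $t$. Then \eqref{rec} gives $w(p)+w(q)\le\eta(w(a)+w(c))$, and so $|g_0|+|g_1|\le\eta(|g|+w(a))$. The same squaring argument, started at a large enough $s$, gives the exponent $\log2/\log(2/\eta)\approx0.767$, which is optimal by \cite{BE1}.
\end{rem}

\section{Trofimov's conjecture}\label{trof}

Consider a vertex-transitive action of a group on a connected, locally finite graph $X$. Trofimov conjectured that at least one of the following holds (see \cite[\S 5.2]{Co}, where the original references are given).
\begin{enumerate}[label=(\roman*)]
\item The $3$-regular tree admits an injective Lipschitz map to $X$.
\item The vertex set has an invariant partition into finite blocks, such that the permutation group induced on the set of blocks has finite stabilizers.
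\end{enumerate}

Since $CK=KC$, the set $L=CK$ is a compact open subgroup of $G$, and $a\notin L$. Let $X$ be the graph with vertex set $G/L$ and edges $\{gL,gaL\}$ for $g\in G$. An action is {\bf arc-transitive} if it is transitive on ordered pairs of adjacent vertices.

\begin{cor}\label{arc}
The graph $X$ is connected and $12$-regular, and has subexponential growth. The action of $G$ on $X$ is arc-transitive and satisfies neither {\rm(i)} nor {\rm(ii)}.
\end{cor}
\begin{proof}
The graph is connected because $L$ and $a$ generate $G$. As $a^2=1$, its arcs are exactly the translates of $(L,aL)$. So the action is arc-transitive, and the valency is $[L:L\cap aLa]$.

In terms of \eqref{form}, an element of $L$ has $\gamma(x)\in\{x,-x\}$ for all $x$, and $u$ supported in $\{0\}$. An element of $aLa$ has $\gamma(x)\in\{x,2-x\}$ for all $x$, and $u$ supported in $\{1\}$. Both groups include $K$, so $L\cap aLa=K$, which has index $12$ in $L$.

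We have $(La)^kL=(Ca)^kL$, so the ball of radius $n$ around the vertex $L$ has at most $\#S^{2n}$ vertices. By Theorem \ref{bounds}, $X$ has subexponential growth, which excludes (i).

Finally, take an invariant partition into finite blocks, and let $H$ be the stabilizer of the block containing the vertex $L$. It is a nonempty finite union of cosets of $L$, hence is compact and infinite. The kernel of the action on the blocks is the intersection of the conjugates of $H$, so is trivial by Proposition \ref{normal}. Thus $H$ has infinite image in the induced permutation group, which excludes (ii).
\end{proof}

\begin{rem}
The exclusion of (i) and (ii) follows the reasoning of \cite[\S 5.2]{Co}; what we add is the choice of graph. The action of $L$ on the $12$ neighbors is imprimitive, since $K\subsetneq\langle t\rangle K\subsetneq L$. So the example does not settle the case of primitive local actions, also discussed in \cite[Remark 5.8]{Co}.
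\end{rem}

\end{document}
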